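\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\operatorname{wt}}

\title{Site percolation and fault-tolerant hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{percolation, fault tolerance, hypercube, Lipschitz surface, containers}
\subjclass[2020]{60K35, 05C80, 68M15}

\begin{document}

\begin{abstract}
We prove that the least number of edges of a graph which still contains the $N$-vertex hypercube, after each of its vertices has failed independently with a fixed probability, is of order $N\log N\log\log N$. The previous bounds were of order $N\log N$ from below and $N\log^2N$ from above. The lower bound is a case of a general one: a connected $\Delta$-regular graph with bounded codegrees cannot be protected against random faults without multiplying its number of edges by a factor of order $\log\Delta$.
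\end{abstract}

\maketitle

\section{Introduction}

Here is the question in informal terms. One wants a network having the shape of a given graph $G$, but each processor works only with probability $p$, independently of the others. One therefore builds a larger graph $H$, the \emph{host}, and asks that the subgraph $H_p$ induced by its working vertices contain a copy of $G$. Links do not fail, and they are what one pays for. The price of $G$ is thus
\[
\kappa(G,p):=\min\bigl\{e(H):\ \Prob(H_p\text{ contains a copy of }G)\geq 1/2\bigr\},
\]
where $e(H)$ is the number of edges of $H$. The problem of finding sparse hosts was studied by Fraigniaud, Kenyon and Pelc \cite{FKP}, by Tamaki \cite{Tam}, and by Yamada, Nomura and Ueno \cite{YNU}.

Our main result determines the order of this price for the hypercube $Q_n$, which has $N=2^n$ vertices and $n2^{n-1}$ edges.

\begin{thm}\label{thCube}
For every $p\in(0,1)$ there are $c,C>0$ such that, for all $n\geq2$,
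\[
c\,n2^n\log n\ \leq\ \kappa(Q_n,p)\ \leq\ C\,n2^n\log n .
\]
\end{thm}

Theorem \ref{thFull} gives the dependence on $p$ and covers other networks. To our knowledge, the best earlier upper bound was $O(n^22^n)$ \cite{YNU}, and no lower bound was known beyond the trivial order $n2^n$. The overhead $\kappa(Q_n,p)/e(Q_n)$ was therefore only known to lie between a constant and $\log N$. Neither is correct: its order is $\log\log N$.

The hosts of \cite{YNU} are made of blocks of processors, each block being responsible for a fixed part of $G$. No block is allowed to fail, which forces blocks of size $\log N$. We use blocks of size $\log\log N$, let many of them fail, and bend the copy of $G$ around the failures. The lower bound says that, whatever the host, something like blocks of size $\log\log N$ must be present.

The same logarithm appears for the infinite lattice. Let $D(d,p)$ be the least maximum degree of a countable graph $H$ such that $H_p$ contains a copy of the nearest-neighbour lattice $\Z^d$ with positive probability.

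\begin{thm}\label{thLattice}
For every $p\in(0,1)$ there are $c,C>0$ such that, for all $d\geq2$,
\[
c\,d\log d\leq D(d,p)\leq C\,d\log d .
\]
\end{thm}

Let us recall what is known for a graph with $N$ vertices and $M$ edges, $p$ being fixed. One can always find a host with $O(M\log^2N)$ edges \cite{FKP}. For Cayley graphs and some other classes, \cite{YNU} gives hosts with $O(N)$ vertices and $O(M\log N)$ edges. Tamaki \cite{Tam} obtained $O(N\log\log N)$ edges for tori of fixed dimension, and paths have hosts of linear size by a theorem of Alon and Chung \cite{AC}. If one asks only for a simulation, in which edges may be replaced by paths, then a faulty hypercube is as good as an intact one up to a constant factor, as shown by H{\aa}stad, Leighton and Newman \cite{HLN}. The factor $\log n$ in Theorem \ref{thCube} is the cost of requiring a true subgraph. Copies of $\Z^d$ in percolation were studied by Grimmett and Holroyd \cite{GHemb}, who fix the host and let $p$ tend to $1$.

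Precise definitions, the general statements and an outline of the proofs occupy Section \ref{secDef}.

\section{Percolation, Hosts, Embeddings}\label{secDef}

All graphs are simple and locally finite, and logarithms are natural. In \emph{site percolation} on $H$, each vertex is \emph{open} with probability $p$ and \emph{closed} with probability $q:=1-p$, independently of the others. The graph $H_p$ is induced by the open vertices. An \emph{embedding} of $G$ in $H$ is an injection $f:V(G)\to V(H)$ which sends adjacent vertices to adjacent vertices. It is \emph{open} if all the vertices of its image are open, and we write $G\subset H_p$ when an open embedding exists. The \emph{codegree} of two distinct vertices is their number of common neighbours.

For $x\geq1$, put
\[
\Lambda(x,p):=\frac1{p^2}\left(1+\frac{\log x}{\log(2/q)}\right).
\]
We consider two families of graphs $G_n$.
\begin{itemize}
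\item[(a)] \emph{Cartesian powers.} A connected graph $F$ with $k\geq2$ vertices is fixed. The vertex set of $G_n$ is $V(F)^n$, and two vertices are adjacent when they differ in exactly one coordinate and are adjacent in $F$ in that coordinate. This includes $Q_n$ and the $k$-ary $n$-cubes.
\item[(b)] \emph{Transposition networks.} The vertex set of $G_n$ is the symmetric group $\mathfrak S_n$, and $x$ is adjacent to $xs$ for $s\in\Sigma_n$, where $\Sigma_n$ is any generating set of transpositions. This includes the star and bubble-sort graphs.
\end{itemize}

\begin{thm}\label{thFull}
Let $G_n$ be as in \textup{(a)} or \textup{(b)}, with $N$ vertices. There are constants $c,C,n_0>0$, depending only on $k$ in case \textup{(a)} and absolute in case \textup{(b)}, such that for all $n\geq n_0$ and all $p\in(0,1)$,
\begin{equation}\label{eqFull}
c\,e(G_n)\,\Lambda(n,p)\ \leq\ \kappa(G_n,p)\ \leq\ C\,e(G_n)\,\Lambda(n,p).
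\end{equation}
The upper bound is achieved by an explicit host $H$ with at most $27N/p$ vertices, for which $\Prob(G_n\subset H_p)\geq1-1/N$.
\end{thm}

Theorem \ref{thCube} follows, since $\kappa(Q_n,p)$ is positive and finite for each $n<n_0$. As $p$ may depend on $n$ in \eqref{eqFull}, we also see that the overhead stays bounded exactly when the fault probability $q$ is at most a fixed negative power of $n$ for large $n$.

The lower bound uses no symmetry of the graph.

\begin{thm}\label{thLower}
There is an absolute constant $c>0$ with the following property. Let $1\leq\lambda\leq\Delta$, and let $G$ be a connected graph with $N$ vertices, all degrees in $[\Delta,\Delta^2]$ and all codegrees at most $\lambda$. Then for every $p\in(0,1)$,
\[
\kappa(G,p)\geq c\,\Delta N\,\Lambda(\Delta/\lambda,p).
\]
\end{thm}

\begin{rem}
Although the bound $O(M\log N)$ of \cite{YNU} is not optimal for the hypercube, Theorem \ref{thLower} shows that it cannot be improved for Cayley graphs in general. Take a connected component of the Cayley graph of the additive group $\mathbb F_{2^r}^2$ with generators $(x,x^3)$, $x\neq0$. It has degree $2^r-1$ and $N\leq4^r$ vertices. Its codegrees are at most $2$, because $x^3+(x+\alpha)^3=\beta$ is a quadratic equation when $\alpha\neq0$. Its overhead is therefore of order $\log N$. Some assumption on codegrees is needed, since complete graphs have bounded overhead for fixed $p$.
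\end{rem}

We now outline the proofs and indicate where their ingredients come from.

For the upper bound we first collapse $G$ onto a smaller graph $B$, and replace each vertex of $B$ by a block, as in \cite{YNU}. The blocks are just large enough to fail with probability a negative power of the degree. The remaining failures are dealt with in a second stage; such a division into two stages was used by Tamaki \cite{Tam} for tori. Our second stage is a form of Lipschitz percolation, in the sense of Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS}. A Lipschitz surface needs an additional dimension in which to move, and we cannot afford to build one. We use instead the orbits of an automorphism of $B$ whose first powers move every vertex far away. The surface then winds through $B$ itself. It is kept from piling up by an additional kind of step in the paths which define it, in the spirit of the stacked surfaces of Holroyd and Martin \cite{HM}. This is the subject of Section \ref{secDrift}. The paths are counted in Section \ref{secCount}. The count exploits the fact that one kind of step has a single possible direction, as is done in \cite{GHlip} for Lipschitz surfaces and in \cite{Cou} for spheres.

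For the lower bound, proved in Section \ref{secLower}, we show that an embedding in a sparse host is almost determined by its values on a proportion $O(\log\Delta/\Delta)$ of the vertices. Once these values are known, many other vertices have only a short list of possible images. Some of these lists will be entirely closed, with a probability so near to $1$ that one can sum over all choices of the known values. Describing an object through a small random sample goes back to the container method of Sapozhenko \cite{Sap}.

\section{Drifts and admissible paths}\label{secDrift}

This section is deterministic. Throughout, $B$ is a finite graph of maximum degree at most $D$, and $h\geq1$ is an integer.

\begin{defi}
An automorphism $a$ of $B$ is an \emph{$h$-drift} if
\[
\dist_B(x,a^\ell x)>h\qquad\text{for all }x\in V(B)\text{ and }1\leq\ell\leq2h .
\]
Given such an $a$, the graph $B^+$ has vertex set $V(B)$, and $z$ is joined in $B^+$ to $a^{-1}z'$, $z'$ and $az'$ for every neighbour $z'$ of $z$ in $B$.
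\end{defi}

This relation is symmetric because $a$ is an automorphism, and it has no loops because $\dist_B(z,az)>1$. The degrees of $B^+$ are at most $3D$.

Let $Z\subset V(B)$ be a set of vertices, called \emph{bad}.

\begin{defi}
Consider sequences $z_0,\dots,z_r$ of vertices of $B$, $r\geq0$, in which each step from $z_{i-1}$ to $z_i$ is given one of three types:
\begin{itemize}
\item \emph{rising}, which requires $z_{i-1}\in Z$ and $z_i=az_{i-1}$;
\item \emph{forward}, which requires $z_i=az_{i-1}$;
\item \emph{lateral}, which requires that $az_i$ be a neighbour of $z_{i-1}$ in $B$.
\end{itemize}
The \emph{height} is $0$ at $z_0$. It increases by $1$ at a rising step, and decreases by $1$ at any other step. The sequence, with its types, is an \emph{admissible path} if the height is never negative.
\end{defi}

\begin{prop}\label{propMap}
Suppose that no admissible path reaches height $h$. Then there is a map $\theta:V(B)\to V(B)\setminus Z$ which takes each value at most twice, and which sends neighbours in $B$ to neighbours in $B^+$.
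\end{prop}

\begin{proof}
For $x\in V(B)$, let $\varphi(x)$ be the largest $j$ such that some admissible path ends at $a^jx$ with height $j$. The path with no step shows that $j=0$ is possible, so $0\leq\varphi(x)<h$. Put
\[
\theta(x):=a^{\varphi(x)}x .
\]
Fix $x$, write $j=\varphi(x)$, and take an admissible path ending at $a^jx$ with height $j$. If $a^jx$ were bad, a rising step would lead to $a^{j+1}x$ with height $j+1$. Hence $\theta(x)\notin Z$.

Suppose that $j\geq1$. If $y$ is a neighbour of $x$, a lateral step leads to $a^{j-1}y$ with height $j-1$. A forward step leads to $a^{j+1}x=a^{j-1}(a^2x)$, also with height $j-1$. Therefore
\begin{equation}\label{eqLip}
\varphi(y)\geq\varphi(x)-1\qquad\text{and}\qquad\varphi(a^2x)\geq\varphi(x)-1,
\end{equation}
and both inequalities are trivial when $j=0$.

By the first inequality and symmetry, $|\varphi(x)-\varphi(y)|\leq1$ for neighbours $x,y$. Now $\theta(y)=a^{\varphi(y)-\varphi(x)}z'$, where $z'=a^{\varphi(x)}y$ is a neighbour of $\theta(x)$ in $B$. So $\theta(x)$ and $\theta(y)$ are neighbours in $B^+$.

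Finally, fix $z\in V(B)$ and set $\psi(i)=i+\varphi(a^iz)$ for $i\in\Z$. If $\theta(x)=z$, then $x=a^iz$ with $i=-\varphi(x)$, and $\psi(i)=0$. The second inequality in \eqref{eqLip} gives $\psi(i+2)\geq\psi(i)+1$. Thus $\psi$ vanishes at no more than one even and one odd integer, and $z$ has at most two preimages.
\end{proof}

Translations of the hypercube have order two, so they are not drifts. We obtain drifts by combining twisted shifts of different lengths. The \emph{Hamming graph} on $(\Z/k\Z)^r$ joins two points when they differ in exactly one coordinate.

\begin{lem}\label{lemDrift}
Let $k,m\geq2$ and $r\geq mk^{m-1}$. The Hamming graph on $(\Z/k\Z)^r$ has an $h$-drift with $h=k^{m-1}-1$.
\end{lem}

\begin{proof}
Choose disjoint sets $I_0,\dots,I_{m-1}$ of $k^{m-1}$ coordinates each, and split $I_i$ into groups of $L=k^i$ coordinates. On each such group let $a$ act by
\[
(x_1,\dots,x_L)\longmapsto(x_2,\dots,x_L,x_1+1),
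\]
and let it fix the coordinates outside the sets $I_i$. This is an automorphism, and $a^{k^i}$ adds $1$ to every coordinate of $I_i$.

Let $1\leq\ell\leq2h$. Since $\ell<k^m$, we may write $\ell=k^iu$ with $0\leq i\leq m-1$ and $u$ not divisible by $k$. Then $a^\ell$ adds $u$ to every coordinate of $I_i$. Hence $\dist(x,a^\ell x)\geq k^{m-1}>h$ for every $x$.
\end{proof}

\section{Counting admissible paths}\label{secCount}

Here we prove the upper bounds of Theorems \ref{thFull} and \ref{thLattice}.

\begin{lem}\label{lemCount}
Let $a$ be an $h$-drift of $B$, and let the vertices of $B$ be bad independently, each with probability at most $\beta$. The probability that some admissible path reaches height $h$ is at most $|V(B)|\,\bigl(4(D+1)\beta\bigr)^h$.
\end{lem}

\begin{proof}
Among the admissible paths with final height at least $h$, take one with the fewest steps. If $z_i=z_j$ with $i<j$, then the height at time $j$ is strictly larger than at time $i$. Otherwise we could delete the steps between these two times without lowering any later height.

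Stop the path just after its $h$-th rising step. As the height is never negative, the stopped path has at most $h-1$ other steps. We claim that its vertices are distinct. Suppose that $z_i=z_j$ with $i<j$, and that there are $u$ rising, $v$ forward and $w$ lateral steps in between. We have seen that $u>v+w$, so $\ell:=u+v-w$ lies in $[1,2h]$. A rising or forward step applies $a$, while a lateral step crosses one edge of $B$ and applies $a^{-1}$. Since $a$ is an isometry,
\[
\dist_B(z_j,a^\ell z_i)\leq w\leq h .
\]
As $z_j=z_i$, this contradicts the definition of a drift.

The $h$ rising steps of the stopped path thus start from $h$ distinct bad vertices. There are $|V(B)|$ choices for $z_0$, and fewer than $4^h$ for the binary word, of length less than $2h$, which tells which steps are rising. A rising step leaves no further choice, and any other step leaves at most $D+1$. For each of the resulting sequences with distinct vertices, the required $h$ vertices are all bad with probability at most $\beta^h$.
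\end{proof}

For an integer $t\geq1$, a \emph{block} is a set of
\[
b:=3t\lceil8/p\rceil\leq27t/p
\]
vertices. It is \emph{bad} if fewer than $2t$ of them are open. Split a block into $3t$ groups of $\lceil8/p\rceil$ vertices. Since $q^{1/p}\leq q$ and $q^{1/p}\leq1/e$, a given group is entirely closed with probability at most $(q/2)^4\leq q/16$. In a bad block at least $t$ groups are entirely closed, whence
\begin{equation}\label{eqBlock}
\Prob(\text{a block is bad})\leq2^{3t}(q/16)^t=(q/2)^t .
\end{equation}

Say that $G$ \emph{collapses $t$ to $1$} onto $B$ if there is a map $\pi:V(G)\to V(B)$ which takes each value exactly $t$ times and sends adjacent vertices to equal or adjacent vertices.

\begin{prop}\label{propHost}
Suppose that $G$ has $N$ vertices and collapses $t$ to $1$ onto a graph $B$ which has maximum degree at most $D$ and admits an $h$-drift. Then there is a graph $H$ with at most $27N/p$ vertices and maximum degree at most $27(3D+1)t/p$, such that
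\[
\Prob(G\not\subset H_p)\leq N\bigl(4(D+1)(q/2)^t\bigr)^h .
\]
\end{prop}

\begin{proof}
Replace each vertex of $B^+$ by a block. Join two distinct vertices if they lie in the same block or in adjacent blocks. This graph $H$ has $bN/t$ vertices and degrees less than $(3D+1)b$.

Let $Z$ be the set of vertices of $B$ whose block is bad. By \eqref{eqBlock} and Lemma \ref{lemCount}, the map $\theta$ of Proposition \ref{propMap} exists outside an event of at most the stated probability. The map $\theta\circ\pi$ takes each value at most $2t$ times and avoids $Z$. We can therefore choose distinct open vertices $f(v)$, $v\in V(G)$, with $f(v)$ in the block of $\theta(\pi(v))$. Adjacent vertices of $G$ go to the same block or to adjacent blocks, so $f$ is an open embedding.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thFull}]
Let $\gamma=2+8k\log k$ in case (a), and $\gamma=15$ in case (b). Put
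\[
\tau:=1+\frac{\gamma\log n}{\log(2/q)} .
\]
Then $(q/2)^t\leq n^{-\gamma}$ whenever $t\geq\tau$. Moreover $\tau\leq1+\gamma\log_2n$, so that the conditions ``$n$ large'' below do not depend on $p$.

\emph{Case} (a). Identify $V(F)$ with $\Z/k\Z$. Let $t=k^s$ be the least power of $k$ with $t\geq\tau$. Then $t\leq k\tau$, and $s\leq n/2$ for $n$ large. By forgetting $s$ coordinates, $G_n$ collapses $t$ to $1$ onto the Hamming graph $B$ on $(\Z/k\Z)^{n-s}$, for which we may take $D=kn$.

Let $m$ be the largest integer with $mk^{m-1}\leq n/2$. Then $m\leq\log_2n$ and $(m+1)k^m>n/2$. For $n$ large, Lemma \ref{lemDrift} gives an $h$-drift of $B$ with
\[
h\geq\frac{n}{2k(1+\log_2n)}-1\geq\frac{n}{4k\log n}.
\]
Since $4(D+1)\leq n^2$ for $n$ large, the host of Proposition \ref{propHost} fails with probability at most
\[
Nn^{-(\gamma-2)h}\leq N\exp(-2n\log k)=1/N .
\]

\emph{Case} (b). Let $t=\lceil\tau\rceil\leq2\tau$, so that $t\leq n/2$ for $n$ large. Let $W$ be the group generated by the cycle $(1\,2\cdots t)$, and let $\alpha$ be the cycle $(t+1\,\cdots\,n)$, which commutes with $W$. The vertices of $B$ are the cosets $Wx$, and $Wx$ is joined to $Wxs$, $s\in\Sigma_n$, when these cosets differ. Then $G_n$ collapses $t$ to $1$ onto $B$, we may take $D=|\Sigma_n|$, and $a(Wx):=W\alpha x$ defines an automorphism of $B$.

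Let $h=\lfloor n/5\rfloor$ and $1\leq\ell\leq2h$. If $Wx$ and $W\alpha^\ell x$ are at distance $r$ in $B$, then $x^{-1}w\alpha^\ell x$ is a product of $r$ transpositions for some $w\in W$. As $\ell<n-t$, this permutation moves at least $n-t\geq n/2$ points. Hence $r\geq n/4>h$, and $a$ is an $h$-drift. For $n$ large we have $4(D+1)\leq n^3$ and $h\geq n/6$. The host of Proposition \ref{propHost} then fails with probability at most $Nn^{-12h}\leq Nn^{-2n}\leq1/N$.

In both cases the host has $O(ND\tau/p^2)$ edges. Since $ND=O(e(G_n))$ and $\tau/p^2\leq\gamma\Lambda(n,p)$, the upper bound in \eqref{eqFull} follows.
\end{proof}

In an infinite host an additional dimension costs only a constant factor in the degree, and no drift is needed.

\begin{proof}[Proof of the upper bound in Theorem \ref{thLattice}]
We use the following result of \cite{DDGHS}, also stated in \cite[Theorem 2]{GHemb}. If the sites of $\Z^{d+1}$ are bad independently with probability less than $(2d+2)^{-2}$, then almost surely there is $\varphi:\Z^d\to\Z$ such that no site $(x,\varphi(x))$ is bad and $|\varphi(x)-\varphi(y)|\leq1$ for all neighbours $x,y$.

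Let $t$ be the least integer with $2^t>(2d+2)^2$. Put a block at each site of $\Z^d\times\Z$. Join two distinct vertices, in the blocks of $(x,i)$ and $(y,j)$, when $\|x-y\|_1\leq1$ and $|i-j|\leq1$. The degrees are less than $3(2d+1)b=O(d\log d/p)$. By \eqref{eqBlock}, the function $\varphi$ exists almost surely. Let $\pi(x)=(\lfloor x_1/t\rfloor,x_2,\dots,x_d)$. Sending the $t$ points of $\pi^{-1}(y)$ to distinct open vertices in the block of $(y,\varphi(y))$ gives an open embedding of $\Z^d$.
\end{proof}

\section{Lower bound via containers for embeddings}\label{secLower}

In this section $G$, $N$, $\Delta$ and $\lambda$ are as in Theorem \ref{thLower}, and $H$ is an arbitrary graph, finite or not. We fix $v_0\in V(G)$ and $w_0\in V(H)$, and set
\[
R:=\frac\Delta\lambda,\qquad T:=R^{1/4},\qquad K:=\frac{\log R}{64\log(2/q)} .
\]
We denote by $R_0$ a sufficiently large absolute constant. Note that
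\begin{equation}\label{eqK}
R\leq\Delta<N,\qquad K\leq\log R\leq\Delta,\qquad q^{8K}\geq R^{-1/8}.
\end{equation}

The \emph{weight} of an embedding $f$ of $G$ in $H$ is
\[
\wt(f):=\sum_{v\in V(G)}\deg_Hf(v).
\]
We call $f$ \emph{cheap} if $f(v_0)=w_0$ and $\wt(f)\leq K\Delta N$. All our lower bounds come from the next estimate.

\begin{prop}\label{propCheap}
If $R\geq R_0$, the probability that there is an open cheap embedding is at most $\exp(-N\Delta^{-2/3})$.
\end{prop}

A vertex of $H$ is \emph{heavy} if its degree is at least $T\Delta$, and \emph{light} otherwise. A cheap embedding sends at most $KN/T$ vertices to heavy ones.

\begin{defi}
A \emph{trace} is a map $g:S\to V(H)$, where $S\subset V(G)$ contains a neighbour of every vertex of $G$. The \emph{list} of $v\in V(G)$ is
\[
L(v):=\{w\in V(H)\text{ light}:\ w\text{ is adjacent to }g(u)\text{ for every neighbour }u\in S\text{ of }v\}.
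\]
The trace is \emph{narrow} if there is a set $A\subset V(G)$ with $|A|\geq N/4$, such that $|L(v)|\leq8K$ for all $v\in A$, and no vertex of $H$ belongs to $L(v)$ for more than $4T$ vertices $v\in A$.
\end{defi}

If an embedding $f$ extends the trace $g$, then each $f(v)$ is heavy or belongs to $L(v)$.

\begin{lem}\label{lemTrace}
If $R\geq R_0$, there is a family of at most $\exp(840N(\log\Delta)^2/\Delta)$ narrow traces such that every cheap embedding extends one of them.
\end{lem}

\begin{proof}
Fix a cheap embedding $f$. We say that a light vertex $w$ \emph{fits} $v\in V(G)$ if $w$ is adjacent to $f(u)$ for at least $\Delta/2$ neighbours $u$ of $v$.

\smallskip
\emph{Step 1: few vertices fit.} Let $w$ be light. Let $m(w)$ be the number of vertices that it fits, and $\delta(w)$ the number of $u\in V(G)$ such that $f(u)$ is adjacent to $w$. As $f$ is injective, $\delta(w)<T\Delta$. Take $j$ of the vertices that $w$ fits, with $j-1\leq R/2$. Their neighbourhoods pairwise meet in at most $\lambda$ vertices, so by inclusion and exclusion
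\[
\delta(w)\geq j\frac\Delta2-\binom j2\lambda\geq j\frac\Delta4 .
\]
If $m(w)\geq R/2$, the choice $j=\lceil R/2\rceil$ gives $\delta(w)\geq R\Delta/8\geq T\Delta$, which is false. We may therefore take $j=m(w)$, and we obtain
\begin{equation}\label{eqFit}
m(w)\leq\frac{4\delta(w)}\Delta\leq4T,\qquad\sum_{w\text{ light}}m(w)\leq\frac{4\wt(f)}\Delta\leq4KN .
\end{equation}
In particular, at least $N/2$ vertices of $G$ are fitted by at most $8K$ vertices of $H$.

\smallskip
\emph{Step 2: choice of the trace.} Since the degrees of $G$ are at most $\Delta^2$,
\begin{equation}\label{eqSum}
\sum_{v\in V(G)}\ \sum_{u\sim v}\deg_Hf(u)\leq\Delta^2\wt(f)\leq\Delta^4N .
\end{equation}
Let $\rho=10(\log\Delta)/\Delta$, and let $S_0$ contain each vertex of $G$ independently with probability $\rho$. Call $v$ \emph{spoiled} in either of the following cases:
\begin{itemize}
\item $v$ has no neighbour in $S_0$;
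\item $v$ has a neighbour in $S_0$, and some light $w$ which does not fit $v$ is adjacent to $f(u)$ for every neighbour $u\in S_0$ of $v$.
\end{itemize}
The first case has probability at most $\Delta^{-10}$. In the second, there are at most $\sum_{u\sim v}\deg_Hf(u)$ candidates for $w$. For each of them, $S_0$ must avoid a given set of at least $\Delta/2$ neighbours of $v$, which has probability at most $\Delta^{-5}$. By \eqref{eqSum}, the expected number of spoiled vertices is at most $2N/\Delta$. By Markov's inequality we can fix $S_0$ with $|S_0|\leq3\rho N$ and with at most $6N/\Delta$ spoiled vertices.

Add to $S_0$ the vertex $v_0$ and one neighbour of each spoiled vertex. The new set has at most $4\rho N$ elements, and contains a neighbour of every vertex of $G$. Suppose that it induces a disconnected subgraph. Assign each of its elements to its own component, and each other vertex of $G$ to an adjacent component. Since $G$ is connected, some edge has its ends assigned to different components. Adding these two ends reduces the number of components. By repeating this we reach a connected set $S\supset S_0\cup\{v_0\}$ with
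\[
|S|\leq\sigma N,\qquad\sigma:=12\rho .
\]

The restriction $g$ of $f$ to $S$ is a trace. If $v$ is not spoiled, every element of $L(v)$ fits $v$. Let $A$ be the set of unspoiled vertices which are fitted by at most $8K$ vertices. Then $|A|\geq N/2-6N/\Delta\geq N/4$, and \eqref{eqFit} shows that $g$ is narrow.

\smallskip
\emph{Step 3: number of traces.} We count the traces so obtained as $f$ varies. There are at most $(e/\sigma)^{\sigma N}\leq\Delta^{\sigma N}$ possible sets $S$. For each of them fix a spanning tree of the induced subgraph, rooted at $v_0$, and write $u^-$ for the parent of $u$. By \eqref{eqSum} and the inequality $\log x\leq5\log\Delta+x\Delta^{-5}$, each of our traces on $S$ satisfies
\[
\sum_{u\in S\setminus\{v_0\}}\log\deg_Hg(u^-)\leq5\sigma N\log\Delta+\frac N\Delta\leq6\sigma N\log\Delta .
\]
Now build a random map on $S$ by sending $v_0$ to $w_0$, and then each $u$ to a uniformly chosen neighbour of the image of $u^-$. This map equals $g$ with probability
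\[
\prod_{u\in S\setminus\{v_0\}}\frac1{\deg_Hg(u^-)}\geq\Delta^{-6\sigma N}.
\]
Hence at most $\Delta^{6\sigma N}$ of our traces have domain $S$. Their total number is at most $\Delta^{7\sigma N}=\exp(840N(\log\Delta)^2/\Delta)$.
\end{proof}

We shall use the bounded differences inequality \cite{McD}. If $X$ is a function of finitely many independent variables, and changing the variable of index $w$ changes $X$ by at most $c_w$, then for $s>0$,
\[
\Prob(X\leq\E X-s)\leq\exp\Bigl(-2s^2\Big/\sum_wc_w^2\Bigr).
\]

\begin{proof}[Proof of Proposition \ref{propCheap}]
The family of Lemma \ref{lemTrace} does not depend on the percolation. Fix a trace $g$ in it, and a set $A$ as in the definition of narrowness. Let $X$ be the number of $v\in A$ such that $L(v)$ contains no open vertex. By \eqref{eqK},
\[
\mu:=\E X\geq\frac N4q^{8K}\geq\frac N4R^{-1/8}.
\]
Suppose that an open cheap embedding $f$ extends $g$. Then $f(v)$ is heavy for every $v$ counted by $X$, so that, for $R\geq R_0$,
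\[
X\leq\frac{KN}T\leq NR^{-1/4}\log R\leq\frac\mu2 .
\]
Changing the state of $w$ changes $X$ by at most $c_w:=|\{v\in A:w\in L(v)\}|$. We have $c_w\leq4T$ and $\sum_wc_w\leq8KN$, so $\sum_wc_w^2\leq32KTN$. Therefore
\[
\Prob(X\leq\mu/2)\leq\exp\left(-\frac{\mu^2}{64KTN}\right)\leq\exp\left(-\frac N{1024K\sqrt R}\right)\leq\exp\left(-\frac N{1024\sqrt\Delta\log\Delta}\right).
\]
Summing over the traces, an open cheap embedding exists with probability at most
\[
\exp\left(\frac{840N(\log\Delta)^2}\Delta-\frac N{1024\sqrt\Delta\log\Delta}\right).
\]
As $\Delta\geq R_0$, this is at most $\exp(-N\Delta^{-2/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thLower}]
Let $H$ be a finite graph with $\Prob(G\subset H_p)\geq1/2$. First,
\begin{equation}\label{eqTriv}
p^2e(H)=\E\,e(H_p)\geq e(G)/2\geq\Delta N/4 .
\end{equation}
Since $\log(2/q)\geq\log2$, this proves the theorem when $R<R_0$. Assume now that $R\geq R_0$.

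In a finite graph $H'$ with $2e(H')\leq K\Delta N$, every embedding of $G$ has weight at most $K\Delta N$. There are also at most $K\Delta N\leq N^3$ non-isolated vertices to serve as $w_0$. Proposition \ref{propCheap} therefore shows that, for every $p\in(0,1)$,
\begin{equation}\label{eqSparse}
e(H')\leq\frac{\Delta N\log R}{128\log(2/q)}\quad\Longrightarrow\quad\Prob(G\subset H'_p)\leq N^3\exp(-N^{1/3})\leq\frac18 .
\end{equation}
We claim that
\begin{equation}\label{eqMain}
p^2e(H)\geq\frac{\Delta N\log R}{4096\log(2/q)} .
\end{equation}
For $p\geq1/2$ this follows from \eqref{eqSparse} with $H'=H$. For $p<1/2$, generate $H_p$ by first forming $H'=H_{2p}$ and then keeping each vertex of $H'$ with probability $1/2$. By Markov's inequality, $e(H')\leq16p^2e(H)$ with probability at least $3/4$. If \eqref{eqMain} were false, we would have on this event
\[
e(H')\leq\frac{\Delta N\log R}{256\log2}=\frac{\Delta N\log R}{128\log4} .
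\]
Then \eqref{eqSparse}, used with parameter $1/2$, would give $\Prob(G\subset H_p)\leq1/4+1/8$, a contradiction. The theorem follows by averaging \eqref{eqTriv} and \eqref{eqMain}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thFull}]
In case (a), the degrees of $G_n$ lie in $[n,(k-1)n]$ and its codegrees are at most $k$. We take $\Delta=n$ and $\lambda=k$. In case (b), $G_n$ is regular of degree $\Delta=|\Sigma_n|\geq n-1$. A permutation other than the identity is a product of two transpositions in at most three ways, so we take $\lambda=3$.

In both cases $G_n$ is connected and $e(G_n)=O(\Delta N)$. For $n$ large the degrees are at most $\Delta^2$ and $\Delta/\lambda\geq\sqrt n$, so that $\Lambda(\Delta/\lambda,p)\geq\Lambda(n,p)/2$. Theorem \ref{thLower} concludes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thLattice}]
Since $D(d,p)\geq2d$, we may assume $d\geq2R_0$. For $L\geq1$, the box $G=\{0,\dots,L\}^d$ is connected, with degrees in $[d,2d]$ and codegrees at most $2$. Take $\Delta=d$, $\lambda=2$ and $v_0=0$. Let $H$ be a countable graph of maximum degree at most
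\[
Kd=\frac{d\log(d/2)}{64\log(2/q)} .
\]
An open embedding of $\Z^d$ sending $0$ to $w_0$ restricts to an open cheap embedding of every such box. By Proposition \ref{propCheap} with $L\to\infty$, this has probability zero. There are countably many choices of $w_0$, so $D(d,p)>Kd$.
\end{proof}

We have not tried to optimise the constants, and those of the two sides of Theorem \ref{thCube} are far apart. The proofs do not identify a leading constant, but we expect that there is one.

\begin{conjecture}
For every $p\in(0,1)$, the ratio $\kappa(Q_n,p)/(n2^n\log n)$ converges as $n\to\infty$.
\end{conjecture}

\end{document}
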